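\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Localization length by Brownian insertion]{Localization length of the continuum directed polymer by Brownian insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunlap-Gu-Li that the distance between two independent endpoints of the $1+1$ continuum directed polymer converges in law, to a limit whose density is explicit and decays with exponent $\tfrac32$. The proof does not use the localization theorem of Das-Zhu, or Bessel processes. We show that the free energy profile seen from the endpoint is asymptotically unchanged when a piece of Brownian path is inserted into it. This invariance yields tightness, convergence and the density formula.

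\bigskip

\noindent\textsc{Keywords:} Directed polymer, localization, Brownian Gibbs property, invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\xi$ be a spacetime white noise and let $u$ solve
\[
\partial_t u=\tfrac12\Delta u+u\xi,\qquad u(0,\cdot)=\delta .
\]
Given $\xi$, the endpoint $B_t$ of the continuum directed polymer of length $t$ \cite{akq} has the density
\[
\rho(t,x)=\frac{u(t,x)}{\int_\R u(t,y)\,dy}.
\]
We write $\hat\Pb_t,\hat\E_t$ for this quenched law and $\EE$ for the average over the noise. The localization length is $\ell(t)=B_t^1-B_t^2$, where $B^1_t,B^2_t$ are independent under $\hat\Pb_t$. Its annealed density is the even function
\[
\bar g(t,x)=\EE\int_\R\rho(t,y)\rho(t,y+x)\,dy .
\]

To describe the limit, take a standard Brownian motion $\omega$, with expectation $\E$, and put
\[
A_s=\int_0^s e^{\omega(z)}\,dz,\qquad \nu(da)=e^{-2/a}\,\frac{da}{a}\quad\text{on }(0,\infty).
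\]
Let $\bar g_\infty$ be the even function given for $x\ge0$ by
\begin{equation}\label{e.ginf}
\bar g_\infty(x)=2\iint\E\,\frac{e^{\omega(x)}}{(a+A_x+be^{\omega(x)})^2}\,\nu(da)\nu(db).
\end{equation}

We prove the following result, which contains \cite[Theorem 1.1]{dgl}.

\begin{theorem}\label{t.main}
The function $\bar g_\infty$ is a probability density, and for every bounded measurable $f$,
\begin{equation}\label{e.conv}
\EE\hat\E_t f(\ell(t))\to\int_\R f(x)\bar g_\infty(x)\,dx\qquad\text{as }t\to\infty .
\end{equation}
For $x>0$, $\bar g_\infty(x)$ equals the explicit integral \eqref{e.explicit}. Moreover,
\begin{equation}\label{e.tail}
|x|^{3/2}\bar g_\infty(x)\to\lambda\qquad\text{as }|x|\to\infty,
\end{equation}
where $\lambda$ is the integral \eqref{e.lambda}, whose value is $1/\sqrt{2\pi}$.
\end{theorem}

The expressions \eqref{e.explicit} and \eqref{e.lambda} are the ones found in \cite{dgl}.

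\subsection{Context}

The exponent $\frac32$ was predicted by Hwa-Fisher \cite{hf} and established by Dunlap-Gu-Li \cite{dgl}, whose proof is the only one we know of. It has two layers. The first is the theorem of Das-Zhu \cite{dz} that $\rho(t,\cdot)$, centered at its mode, converges to a normalized exponential of a two-sided Bessel-3 process, together with their tail estimate around the mode. This is the hard part, and it requires a fine analysis of the KPZ line ensemble near a random maximum. In the second layer, the Bessel process is approximated by a long periodic Brownian bridge through the Vervaat transform. Uniform integrability estimates then allow one to pass to the limit in the two-point function of the bridge.

The argument below replaces both layers. We look at the profile $\log u(t,\cdot)$ from a sample of $\rho(t,\cdot)$, so the mode never appears. On intervals of length $o(t^{2/3})$ the profile is close in total variation to a Brownian bridge (Lemma~\ref{l.bridge}). Inserting a Brownian piece into a Brownian motion produces another Brownian motion, and we deduce that such an insertion hardly changes the law of the profile seen from the sample (Proposition~\ref{p.insert}). Now let $a$ and $b$ be the masses of $u$ to the left and to the right of the sample, divided by the value of $u$ there. Insertion acts by $b\mapsto A_s+be^{\omega(s)}$. This is a one-dimensional diffusion, whose only invariant measures are the multiples of $\nu$. Thus the limiting weight of $(a,b)$ is $2\nu\otimes\nu$, and one more insertion gives \eqref{e.ginf}.

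The facts we quote about $u$ are listed in Proposition~\ref{p.inputs}: stationarity, the Gibbs property, and one-point tail bounds. They come from works on which \cite{dz} already relies, and none of them is a statement about localization. We do not reprove the convergence around the mode obtained in \cite{dz}, since Theorem~\ref{t.main} does not need it.

Several ingredients are borrowed. Lemma~\ref{l.bridge} combines the Maurey-Pisier proof of the Gaussian $L^1$ Poincar\'e inequality \cite{pisier} with an identity for the top gap of the KPZ line ensemble. That identity, and its derivation by Gaussian integration by parts, appear in Dauvergne-Syed \cite[Section 3]{ds}; we include the short proof. Other comparisons of line ensembles with Brownian bridges can be found in \cite{ch,dv,wu}. The variance bound in Lemma~\ref{l.crude} is the folklore shear argument recalled in \cite[Section 1.2]{dgl}. The diffusion above is classical, and $\nu$ is the rescaled zero-drift limit of the inverse gamma laws of Dufresne \cite{dufresne}; see \cite{my}. As in \cite{dgl}, Yor's formula \cite{yor} enters in the last step. The value of $\lambda$ agrees with the physics computation of Monthus-Le Doussal for Sinai's model \cite[Eq.~(57)]{mld}.

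We write $G_\tau$ for the centered Gaussian density of variance $\tau$ and $\|\cdot\|$ for the norm of $L^1(\R)$. Constants $C$ may change from line to line and do not depend on $t$.

\section{Convergence in law}

Let $t\ge1$ and $H=\log u(t,\cdot)$. We use three known properties of $H$.

\begin{proposition}\label{p.inputs}
\leavevmode
\begin{enumerate}
\item[(i)] The process $H(x)+x^2/(2t)$ is stationary in $x$, and $H(-\,\cdot)$ has the same law as $H$.
\item[(ii)] One can couple $H$ with a continuous process $H_2$ so that the following holds for every compact interval $I$. Given $H_2$ and the values of $H$ off the interior of $I$, the law of $H|_I$ has density proportional to $\exp(-\int_Ie^{H_2-H})$ with respect to the standard Brownian bridge with the same boundary values.
\item[(iii)] For both $Z=H(0)$ and $Z=\log\int_\R e^H$,
\[
\sup_{t\ge1}\EE\exp\big(t^{-1/3}|Z+t/24|\big)<\infty .
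\]
\end{enumerate}
\end{proposition}

Part (i) is \cite[Proposition 1.4]{acq} and the reflection symmetry of $\xi$. Part (ii) is \cite[Theorem 2.15]{ch}. Part (iii) follows from the superexponential tail bounds of Corwin-Ghosal. For $H(0)$ these are \cite[Proposition 1.10, Theorem 1.11]{cg}. The variable $\log\int e^H$ has the one-point law of the flat solution \cite[Proposition 1.7]{cg}, to which \cite[Theorems 1.2, 1.4]{cg} apply.

The goal of this section is the first assertion of Theorem~\ref{t.main}.

\begin{proposition}\label{p.conv}
The function \eqref{e.ginf} is a probability density, and \eqref{e.conv} holds.
\end{proposition}

\subsection{Comparison with Brownian bridge}

Let $H^I$ be obtained from $H$ by replacing $H|_I$ with a fresh Brownian bridge between the same boundary values. From now on $\EE$ also averages over such auxiliary randomness.

\begin{lemma}\label{l.bridge}
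For every compact interval $I$ and every measurable functional $\Phi$ with $|\Phi|\le1$,
\[
|\EE\Phi(H)-\EE\Phi(H^I)|\le |I|^{3/2}/t .
\]
\end{lemma}

\begin{proof}
Condition as in Proposition~\ref{p.inputs}(ii), and write $H|_I$ as an affine function plus a path $\beta$ that vanishes on $\partial I$. Put $V=e^{H_2-H}$, viewed as a function of $\beta$. The conditional law of $\beta$ has a density $D(\beta)\propto\exp(-\int_IV)$ with respect to the centered bridge, whose expectation we denote by $\E$. The derivative of $D$ in a direction $\phi$ is $D\int_I\phi V$. It is bounded in $\beta$, because $ve^{-v}$ is bounded for $v\ge0$.

Let $\phi\ge0$ be smooth and supported inside $I$. Gaussian integration by parts gives $\E[D\int\phi V]=-\E[D\int\phi''\beta]$. We average over the conditioning and use $\EE H(x)=\EE H(0)-x^2/(2t)$, which yields
\[
\EE\int\phi V=-\EE\int\phi''H=\frac1t\int\phi .
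\]
Letting $\phi$ increase to $1$ inside $I$, we get $\EE\int_IV=|I|/t$.

Next let $\beta,\beta'$ be independent centered bridges and $\beta_\theta=\beta\cos\theta+\beta'\sin\theta$. For each $\theta$, the pair $(\beta_\theta,\partial_\theta\beta_\theta)$ has the law of $(\beta,\beta')$. Integrating $\partial_\theta D(\beta_\theta)$ over $[0,\pi/2]$ and using $\E|\beta'(x)|\le\frac12|I|^{1/2}$, we find
\[
\begin{aligned}
\E|D-1|\le\E|D(\beta)-D(\beta')|&\le\frac\pi2\,\E\Big[D(\beta)\int_IV(\beta)\,|\beta'|\Big]\\
&\le|I|^{1/2}\,\E\Big[D\int_IV\Big].
\end{aligned}
\]
The average of the right side over the conditioning is $|I|^{1/2}\,\EE\int_IV=|I|^{3/2}/t$.
\end{proof}

We also need two crude bounds on the endpoint.

\begin{lemma}\label{l.crude}
We have $\EE\hat\E_t\ell(t)^2\le2t$. Also, $\EE\hat\Pb_t(|B_t|>t^{0.7})\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=\log\int e^{\theta x+H(x)}dx$. By stationarity and completing the square, $\tilde\Lambda(\theta)=\Lambda(\theta)-\theta^2t/2$ has the law of $\Lambda(0)$. Since $\ell(t)$ is symmetric under $\hat\Pb_t$,
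\[
\EE\log\big(1+\tfrac12\theta^2\hat\E_t\ell(t)^2\big)\le\EE\log\hat\E_te^{\theta\ell(t)}=\EE[\Lambda(\theta)+\Lambda(-\theta)-2\Lambda(0)]=\theta^2t .
\]
Dividing by $\theta^2$ and applying Fatou's lemma as $\theta\to0$ proves the first claim. For the second, Markov's inequality with $\theta=t^{-0.3}$ gives
\[
\hat\Pb_t(B_t>t^{0.7})\le\exp\big(\tilde\Lambda(\theta)-\Lambda(0)-\tfrac12t^{0.4}\big).
\]
This tends to $0$ in probability by Proposition~\ref{p.inputs}(iii). The left tail follows by symmetry.
\end{proof}

\subsection{Invariance under insertion}

For a path $F$ with $\int e^F<\infty$, define the profile seen from $x$ and the normalized density by
\[
w_x^F(z)=e^{F(x+z)-F(x)},\qquad \rho_F(x)=1/\|w^F_x\| .
\]
Thus $\rho_H=\rho(t,\cdot)$. Call a functional $\Psi$ of positive integrable functions \emph{admissible} if, for some $C$,
\begin{equation}\label{e.adm}
|\Psi(w)|\le\frac C{\|w\|},\qquad|\Psi(w)-\Psi(\tilde w)|\le\frac{C\|w-\tilde w\|}{\|w\|\,\|\tilde w\|}.
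\end{equation}
The norm is affine on the segment from $w$ to $\tilde w$, so the second bound holds whenever the derivative of $\Psi$ at $w$ has norm at most $C/\|w\|^2$. Set
\[
M_t[\Psi]=\EE\int_\R\Psi(w_x^H)\,dx .
\]
For $s>0$, we insert $\omega|_{[0,s]}$ into a profile $w$ by
\[
w^\omega(z)=\begin{cases}w(z),&z\le0,\\ e^{\omega(z)},&0<z\le s,\\ e^{\omega(s)}w(z-s),&z>s,\end{cases}
\qquad\text{and put}\quad P_s\Psi(w)=\E\Psi(w^\omega).
\]
Note that $\|w^\omega\|\ge e^{-|\omega(s)|}\|w\|$. In particular $|P_s\Psi(w)|\le C/\|w\|$ for admissible $\Psi$.

\begin{proposition}\label{p.insert}
For admissible $\Psi$ and $s>0$, we have $M_t[\Psi]-M_t[P_s\Psi]\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Constants may depend on $\Psi$ and $s$, and $t$ is large. Put
\[
K=t^{0.55},\qquad R=t^{0.7},\qquad\eps(z)=\min\{1,(|z|+\sqrt t)/K\}.
\]

\emph{Step 1: reduction to a bridge.} Split $\R$ into the blocks $J=[jK,(j+1)K)$, $j\in\Z$, and define
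\[
\Delta_J(F)=\int_J(\Psi-P_s\Psi)(w^F_x)\,dx,\quad Y_J(F)=\int_J\int_\R\rho_F(x)\rho_F(x+z)\eps(z)\,dz\,dx .
\]
Then $|\Delta_J(F)|\le C\int_J\rho_F\le C$ and $0\le Y_J\le1$. We must show that $\sum_J\EE\Delta_J(H)\to0$. By Lemma~\ref{l.crude}, the blocks that miss $[-R,R]$ contribute $o(1)$, and $\sum_J\EE Y_J(H)\le3\sqrt t/K$.

For each of the remaining $O(R/K)$ blocks, let $I=[p,q]=[(j-1)K,(j+2)K]$. We claim that
\begin{equation}\label{e.claim}
|\EE\Delta_J(H^I)|\le t^{0.01}\,\EE Y_J(H^I)+C/t .
\end{equation}
Granting this, apply Lemma~\ref{l.bridge} to both sides and sum over $J$. These blocks then contribute at most
\[
Ct^{0.01}\Big(\frac{\sqrt t}K+\frac RK\cdot\frac{K^{3/2}}t\Big)=O(t^{-0.015}),
\]
which proves the proposition.

\emph{Step 2: insertion into the bridge.} Let $X$ be a Brownian motion on $I$ with $X(p)=0$, and take $X,\omega,H$ independent. We realize $F=H^I$ by
\[
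F(y)=H(p)+X(y)+\vartheta\cdot(y-p)\quad\text{on }I,\qquad\vartheta=\frac{H(q)-H(p)-X(q)}{3K}.
\]
For $x\in J$, insert $\omega|_{[0,s]}$ into $X$ at $x$:
\[
\tilde X(y)=\begin{cases}X(y),&p\le y\le x,\\ X(x)+\omega(y-x),&x<y\le x+s,\\ X(y-s)+\omega(s),&x+s<y\le q .\end{cases}
\]
Define $\tilde F,\tilde\vartheta$ from $\tilde X$ as $F,\vartheta$ were defined from $X$. Since $\tilde X$ is again a Brownian motion independent of $H$, the paths $\tilde F$ and $F$ have the same law. So, with $w=w_x^F$ and $\tilde w=w_x^{\tilde F}$,
\begin{equation}\label{e.couple}
\EE\Delta_J(F)=\int_J\EE\big[\Psi(\tilde w)-\Psi(w^\omega)\big]\,dx .
\end{equation}

We compare $\tilde w$ and $w^\omega$ in terms of the variable
\[
\Gamma=1+\max_{[0,s]}|\omega|+\max_{|y-y'|\le s}|X(y)-X(y')|+\frac{|H(q)-H(p)-X(q)|}{\sqrt t},
\]
which does not depend on $x$. We have $|\vartheta|\le\Gamma\sqrt t/K$ and $|\tilde X-X|\le\Gamma$. It follows that $|\tilde\vartheta-\vartheta|\le\Gamma/(3K)$ and $|\tilde F-F|\le2\Gamma$, and hence $e^{-4\Gamma}w\le\tilde w\le e^{4\Gamma}w$.

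If $|z|\le K$, then $x+z\in I$ and the Brownian terms cancel:
\[
|\log\tilde w(z)-\log w^\omega(z)|=|(\tilde\vartheta-\vartheta)z+\vartheta\min\{z_+,s\}|\le C\Gamma\eps(z).
\]
Thus $|\tilde w-w^\omega|\le e^{C\Gamma}w\eps$ on $[-K,K]$. Since $\eps(z)=1$ for $|z|\ge K-s$, we also have
\[
\int_{|z|>K}(\tilde w+w^\omega)\le2e^{4\Gamma}\int_{|z|>K-s}w\eps .
\]
Altogether $\|\tilde w-w^\omega\|\le e^{C\Gamma}\|w\eps\|$, while $\|\tilde w\|$ and $\|w^\omega\|$ are at least $e^{-4\Gamma}\|w\|$. As $\int_J\|w\eps\|\,\|w\|^{-2}dx=Y_J(F)$, \eqref{e.adm} and \eqref{e.couple} give
\begin{equation}\label{e.gamma}
|\EE\Delta_J(F)|\le\EE\big[e^{C\Gamma}Y_J(F)\big].
\end{equation}

\emph{Step 3: removing $\Gamma$.} For each $k>0$ we have $\EE e^{k\Gamma}\le C_kt$ for large $t$, uniformly in $J$. Indeed, the third term of $\Gamma$ is bounded by the maximum of $O(K)$ Brownian oscillations over intervals of length $2s$. The second and fourth terms have bounded exponential moments of every order. For the fourth, use $K\le t$, Proposition~\ref{p.inputs}(i) and (iii), and $|q^2-p^2|/t\le CRK/t\le\sqrt t$.

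Now split the right side of \eqref{e.gamma} according to whether $e^{C\Gamma}\le t^{0.01}$. Since $Y_J\le1$, it is at most $t^{0.01}\EE Y_J(F)+t^{-2}\EE e^{201C\Gamma}$. This proves \eqref{e.claim}.
\end{proof}

\subsection{Identification of the limit}

We now apply Proposition~\ref{p.insert} to functions of the two masses $a=\int_{-\infty}^0w$ and $b=\int_0^\infty w$. On such functions $M_t$ is a measure $m_t$ on $Q=[0,\infty)^2$. It is symmetric in $(a,b)$ by Proposition~\ref{p.inputs}(i), and $m_t[1/(a+b)]=1$ because $\rho$ is a probability density. Insertion becomes
\[
P_s\psi(a,b)=\E\psi(a,A_s+be^{\omega(s)}),
\]
and we write $P'_s$ for the same operator acting on $a$.

Let $\mathcal D$ be the class of $C^1$ functions on $Q\setminus\{0\}$ with $|\psi|\le C/(a+b)$ and $|\nabla\psi|\le C/(a+b)^2$. These are admissible. The class is preserved by $P_s$ and $P_s'$, since $\omega(s)$ has all exponential moments. By Proposition~\ref{p.insert} and symmetry,
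\begin{equation}\label{e.inv}
m_t[\psi-P_s\psi]\to0\quad\text{and}\quad m_t[\psi-P'_s\psi]\to0\qquad\text{for }\psi\in\mathcal D .
\end{equation}
Let $\mathcal C$ be the class of continuous functions on $Q$ with $|\psi|\le C/(1+a+b)$. We will use the following identity, obtained by substituting $2/a$ and $2/b$ for the two variables:
\begin{equation}\label{e.half}
\iint\frac{\nu(da)\nu(db)}{a+b}=\frac12\int_0^\infty\!\!\int_0^\infty\frac{e^{-v-v'}}{v+v'}\,dv\,dv'=\frac12 .
\end{equation}

\begin{lemma}\label{l.limit}
For $\psi\in\mathcal C$, we have $m_t[\psi]\to2\iint\psi\,d\nu\,d\nu$ as $t\to\infty$. The measure $\nu$ is invariant for the kernels $b\mapsto A_s+be^{\omega(s)}$.
\end{lemma}

\begin{proof}
\emph{Tightness.} With $(\omega',A')$ an independent copy of $(\omega,A)$, let
\[
\psi_s=P_sP_s'\frac1{a+b}=\E\,\frac1{A'_s+A_s+ae^{\omega'(s)}+be^{\omega(s)}}.
\]
Then $\psi_s\in\mathcal C$, since $\E A_s^{-1}<\infty$, and $m_t[\psi_s]\to1$ by \eqref{e.inv}. On the other hand, Fatou's lemma gives
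\[
\liminf_{a+b\to\infty}(a+b)\psi_s(a,b)\ge\E e^{-\max\{\omega(s),\omega'(s)\}}\ge e^{\sqrt s}\,\Pb(\omega(1)<-1)^2 .
\]
Therefore, with $C$ independent of $s$,
\[
\lim_{r\to\infty}\limsup_{t\to\infty}m_t\Big[\frac{\ONE_{\{a+b>r\}}}{a+b}\Big]\le Ce^{-\sqrt s}.
\]
As $s$ is arbitrary, the left side vanishes. The measures $(1+a+b)^{-1}m_t$ have mass at most $1$, and we have just shown that they are tight along any sequence $t\to\infty$. Along a subsequence, then, $m_t[\psi]\to m[\psi]$ for all $\psi\in\mathcal C$, where $m$ is a symmetric Radon measure on $Q$.

If $\psi\in C_c^1(Q)$, then $\psi\in\mathcal D$ and $\psi,P_s\psi\in\mathcal C$. So \eqref{e.inv} shows that $m$ is invariant under every $P_s$, and by symmetry under every $P_s'$. In particular,
\begin{equation}\label{e.mass}
m[1/(a+b)]=m[\psi_s]=1 .
\end{equation}

\emph{Uniqueness.} Reversing $\omega$ on $[0,s]$ shows that $A_s+be^{\omega(s)}$ has the law of $e^{\omega(s)}(b+\int_0^se^{-\omega})$. By It\^o's formula, $P_s$ is thus the semigroup of the diffusion with generator
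\[
L=\tfrac12b^2\partial_b^2+(1+\tfrac12b)\partial_b .
\]
Let $\mu$ be an invariant Radon measure on $[0,\infty)$. It does not charge $0$, because $A_s>0$. For $\phi\in C_c^\infty(0,\infty)$,
\[
0=\mu[P_1\phi-\phi]=\int_0^1\mu[P_sL\phi]\,ds=\mu[L\phi].
\]
The solutions of the ordinary differential equation $L^*\mu=0$ are
\[
\mu(db)=\Big(k_1+k_2\int_1^be^{2/v}\,\frac{dv}v\Big)\,\nu(db).
\]
The inner integral takes all real values, so positivity forces $k_2=0$.

Apply this to $\mu=\int\chi(a)\,m(da,\cdot)$ for each nonnegative $\chi\in C_c([0,\infty))$. We find that $m$ is a product measure with second factor $\nu$, so by symmetry $m=\kappa\,\nu\otimes\nu$. Comparing \eqref{e.mass} with \eqref{e.half} gives $\kappa=2$, whatever the subsequence. Finally, $\nu$ is invariant because $m$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.conv}]
Let $f$ be bounded and measurable, zero on $(-\infty,0)$, and equal to a constant $f_\infty$ on $(s,\infty)$. The functional $\Psi(w)=\|w\|^{-2}\int fw$ is admissible, and $M_t[\Psi]=\int f(x)\bar g(t,x)\,dx$. After insertion it depends only on $(a,b)$:
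\[
P_s\Psi=\E\,\frac{\int_0^sf(x)e^{\omega(x)}dx+f_\infty be^{\omega(s)}}{(a+A_s+be^{\omega(s)})^2}\in\mathcal C .
\]
By Proposition~\ref{p.insert} and Lemma~\ref{l.limit},
\begin{equation}\label{e.flim}
\int f(x)\bar g(t,x)\,dx\to2\iint P_s\Psi\,d\nu\,d\nu .
\end{equation}

Suppose first that $f_\infty=0$. For $x\le s$, write $A_s+be^{\omega(s)}=A_x+b'e^{\omega(x)}$, where $b'$ is the image of $b$ under the increments of $\omega$ on $[x,s]$. These increments are independent of $\omega|_{[0,x]}$, and $b'$ is again distributed according to $\nu$. Hence the limit in \eqref{e.flim} is $\int f\bar g_\infty$.

Next take $f=\ONE_{(s,\infty)}$. Using $\nu(db)\le db/b$ and integrating over $b$, we bound the limit in \eqref{e.flim} by
\[
2\,\E\int\frac{\nu(da)}{a+A_s}.
\]
This tends to $0$ as $s\to\infty$ by dominated convergence, since $A_s\to\infty$ almost surely and $\int a^{-1}\nu(da)<\infty$.

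As $\bar g(t,\cdot)$ is even, we have proved \eqref{e.conv} for compactly supported $f$, and also that no mass escapes to infinity. The proposition follows.
\end{proof}

\section{Derivation of the density formula}

It remains to rewrite \eqref{e.ginf} as an explicit integral and to read off its decay.

\subsection{Two explicit densities}

Let $W$ be a standard Brownian motion. By Yor's formula \cite[Proposition 2]{yor}, the conditional density of $\int_0^\tau e^{2W_v}dv$ at $z>0$, given $W_\tau=y$, is
\begin{equation}\label{e.defa}
\mathsf a_\tau(z;y)=\frac{e^{\frac{y^2+\pi^2}{2\tau}}}{\pi z^2}\,e^{y-\frac{1+e^{2y}}{2z}}\int_0^\infty e^{-\frac{v^2}{2\tau}}e^{-\frac{e^y\cosh v}z}\sinh v\,\sin\Big(\frac{\pi v}\tau\Big)\,dv .
\end{equation}
Following \cite{dgl}, we also set
\begin{equation}\label{e.defh}
\mathsf h(z,y)=\frac1{z^2}\,e^{y-\frac{1+e^{2y}}{2z}}\int_0^\infty v\,e^{-\frac{e^y\cosh v}z}\sinh v\,dv .
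\end{equation}

\begin{lemma}\label{l.h}
For each $y\in\R$, the image of $\nu\otimes\nu$ under $(a,b)\mapsto(a+be^{2y})/4$ has the density $2\mathsf h(\cdot,y)$.
\end{lemma}

\begin{proof}
Substitute $4z=a+be^{2y}$ and $e^v=be^y/a$. Then
\[
\frac{da\,db}{ab}=\frac{dz\,dv}z,\qquad\frac2a+\frac2b=\frac{1+e^{2y}}{2z}+\frac{e^y\cosh v}z .
\]
So the density is $z^{-1}e^{-(1+e^{2y})/(2z)}\int_\R e^{-e^y\cosh v/z}\,dv$. An integration by parts in \eqref{e.defh} shows that this is $2\mathsf h(z,y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

By Proposition~\ref{p.conv}, only the explicit formula and \eqref{e.tail} are left. Fix $x>0$ and realize $\omega(\cdot)=2W_{\cdot/4}$. Then $(\omega(x)/2,A_x/4)$ has the density $2G_x(2y)\,\mathsf a_{x/4}(z_1;y)$ at $(y,z_1)$. Substituting this and Lemma~\ref{l.h} into \eqref{e.ginf} gives
\begin{equation}\label{e.explicit}
\bar g_\infty(x)=\frac12\int_\R\int_{\R_+^2}\frac{e^{2y}G_x(2y)}{(z_1+z_2)^2}\,\mathsf a_{x/4}(z_1;y)\,\mathsf h(z_2,y)\,dz_1dz_2\,dy .
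\end{equation}

With $\tau=x/4$, we have
\[
\tfrac12x^{3/2}G_x(2y)\,\mathsf a_\tau(z;y)=\sqrt{2/\pi}\cdot\tau e^{-y^2/(2\tau)}\mathsf a_\tau(z;y).
\]
Compare \eqref{e.defa} with \eqref{e.defh}, using $|\frac\tau\pi\sin\frac{\pi v}\tau|\le v$. The quantity $\tau e^{-y^2/(2\tau)}\mathsf a_\tau(z;y)$ is at most $e^{\pi^2/(2\tau)}\mathsf h(z,y)$, and it tends to $\mathsf h(z,y)$ as $\tau\to\infty$. Dominated convergence therefore gives \eqref{e.tail} with
\begin{equation}\label{e.lambda}
\lambda=\sqrt{\frac2\pi}\int_\R\int_{\R_+^2}\frac{e^{2y}}{(z_1+z_2)^2}\,\mathsf h(z_1,y)\,\mathsf h(z_2,y)\,dz_1dz_2\,dy,
\end{equation}
provided the integral is finite. By Lemma~\ref{l.h} and \eqref{e.half}, the integral equals
\[
4\int\!\!\int_\R\frac{e^{2y}\,dy}{\big(a+a'+(b+b')e^{2y}\big)^2}\,d\nu^{\otimes4}=2\int\frac{d\nu^{\otimes4}}{(a+a')(b+b')}=\frac12 .
\]
Hence $\lambda=1/\sqrt{2\pi}$, which completes the proof. \qed

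\end{document}
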